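\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\al{\alpha}
\def\ad{{\dot\alpha}}
\def\bd{{\dot\beta}}
\def\del{\partial}
\def\Db{\bar D}
\def\Qb{\bar Q}
\def\Sb{\bar S}
\def\Wb{\bar W}
\def\Eb{\bar E}
\def\mb{{\bar m}}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\cT{\mathcal T}
\def\C{\mathbb C}

\title{Higher-Derivative Terms to All Orders\\ in $\mathcal N=2$ SUSY Effective Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the terms with any number of derivatives in four-dimensional $\mathcal N=2$ effective actions of abelian vector multiplets and neutral hypermultiplets, for an arbitrary prepotential and hyperk\"ahler metric. The classification is up to field redefinitions, and holds to all orders in the expansion about a nonsingular vacuum. Every term is a sum of integrals of gauge invariant superfields over all or three-quarters of harmonic superspace, so superspace Chern-Simons-like terms are never needed. We determine exactly which of these terms are D-terms. The answer depends on the third derivatives of the prepotential, and differs from that of the free theory. At a generic vacuum of pure $SU(N)$ gauge theory, the holomorphic 4-derivative term is always a D-term if $N\le4$, and otherwise contains $(N-1)(N-4)/2$ free functions modulo D-terms.
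\end{abstract}

\section{Introduction}

Holomorphy constrains a higher-derivative term in an $\mathcal N=2$ effective action only if the term cannot be rewritten as a D-term, that is, as an integral over all of superspace. Argyres, Awad, Braun and Esposito listed the 3- and 4-derivative terms in harmonic superspace \cite{talk,aabe}, assuming that there are no superspace Chern-Simons-like terms. Their later search for such terms gave partial results \cite{cs}. A tower of holomorphic terms with more derivatives was found in string amplitudes \cite{ahns}, and the absence of higher-derivative F-terms for one vector multiplet was used in \cite{hmorw}. The most complete classification we know of comes from superconformal representation theory \cite{allm,cdi}. It applies to deformations of the free theory at a given vacuum by gauge invariant operators, and so does not see the curvature of the moduli space.

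Here we solve the local problem at every derivative order in the interacting theory. We prove that the known holomorphic terms and the D-terms are a complete set, and we find all the relations among them. These relations turn infinitely many F-terms of the free theory into D-terms. We then count the F-terms that remain, and remove the assumption about Chern-Simons-like terms.

\section{Effective Actions}\label{sec:ea}

We consider $r$ abelian vector multiplets and any number of neutral hypermultiplets, with no Fayet-Iliopoulos terms. Following \cite{talk}, we count derivatives by giving \emph{weight} $0$ to scalars and gauge potentials, $\frac12$ to fermions and spinor derivatives, and $1$ to $\del_\mu$. The action is $S_2+S_3+\cdots$, where $S_n$ has weight $n$ and $S_2$ is given. We put the origin of field space at a nonsingular vacuum, and treat coefficient functions as formal power series in the scalars. The \emph{leading part} of an expression is the part with the fewest fields.

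Anything proportional to the equations of motion of $S_2$ can be removed from $S_n$ by a field redefinition, which changes only higher orders. We therefore work in the algebra $\cA$ of gauge invariant local operators modulo these equations. The equations differ from the free ones by terms with more fields, and are solved for the same derivatives. So $\cA$ has the same independent generators, or \emph{letters}, as in the free theory. They are the scalars, the fermions, the field strengths, and their derivatives symmetrized on dotted and on undotted indices. The operators $\del_\mu$, $D^i_\al$ and $\Db^i_\ad$ act on $\cA$, and their leading parts are those of the free theory.

Write $X\simeq0$ if $X=\del_\mu J^\mu$ with $J^\mu\in\cA$. An \emph{$n$-derivative term} is a Lorentz scalar $X\in\cA$ of weight $n$, taken modulo $\simeq$, such that
\begin{equation}
D^i_\al X\simeq0,\qquad \Db^i_\ad X\simeq0 .
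\end{equation}
We allow $X$ to be complex, and we impose no R-symmetry. Section \ref{sec:cs} shows that this definition accounts for all effective actions, including those written with potential superfields.

\section{$\mathcal N=2$ Supersymmetry}

At two derivatives the vector multiplets and the hypermultiplets do not interact. The hypermultiplets form a sigma model with a hyperk\"ahler target. The vector multiplets have chiral field strengths $W^a$ and a prepotential $\mathcal F(W)$. We set
\begin{equation}
W_{Da}=\del_a\mathcal F,\qquad \tau_{ab}=\del_a\del_b\mathcal F,\qquad C_{abc}=\del_a\del_b\del_c\mathcal F ,
\end{equation}
and drop the linear term of $\mathcal F$, so that $W_D$ vanishes at the origin. The matrix ${\rm Im}\,\tau$ is invertible. With $D^{ij}=D^{i\al}D^j_\al$, the Bianchi identities and equations of motion are
\begin{equation}\label{eom}
D^{ij}W^a=\Db^{ij}\Wb^a,\qquad D^{ij}W_{Da}=\Db^{ij}\Wb_{Da}.
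\end{equation}

\section{Harmonic Superspace}

We use the harmonics $u^\pm_i$ and the derivatives $D^\pm_\al$, $\Db^\pm_\ad$, $D^{\pm\pm}$ of \cite{gios}. Hypermultiplets are described by superfields $q^{+A}$ annihilated by $D^+$ and $\Db^+$. On shell, the lowest component of $q^{+A}$ is a power series in coordinates $f^{iA}$ of the hyperk\"ahler manifold. Its coefficients are polynomial in $u$, and its leading part is $f^{iA}u^+_i$. We use the same symbol for a superfield and its lowest component.

Let $\lambda^a_\al=D^+_\al W^a$. Then $W$, $\lambda$ and $q^+$ are all annihilated by $\Db^+$. For a Lorentz scalar $F(W,\lambda,q^+,u)$ of harmonic charge $+2$, and any Lorentz scalar $H\in\cA$, define
\begin{equation}
I[F]=\int\! du\, D^4(\Db^-)^2F,\qquad D^8H=D^4\Db^4H ,
\end{equation}
where $D^4=(D^+)^2(D^-)^2$ and $\Db^4=(\Db^-)^2(\Db^+)^2$. These are the integrals over three-quarters and over all of superspace. Both are supersymmetric, since spinor derivatives anticommute modulo total derivatives. We call $D^8H$ a D-term, and call any term not of this form an F-term.

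There are two ways for $I[F]$ to be a D-term. Define
\begin{equation}
d_\al=\lambda^a_\al\frac{\del}{\del W^a},\qquad c_a=C_{abc}\,\lambda^{b\al}\lambda^c_\al,\qquad Y_a=\Wb_{Da}-\tau_{ab}\Wb^b ,
\end{equation}
and let $G^\al$ and $v^a$ be functions of $W$, $\lambda$, $q^+$ and $u$. First, $D^+_\al G^\al$ is $d_\al G^\al$ plus a term in which $D^+$ acts on $\lambda$ and gives $(D^+)^2W=(\Db^+)^2\Wb$. Since $D^4D^+=0$,
\begin{equation}\label{rel1}
I[d_\al G^\al]\simeq \kappa\,D^8\!\int\! du\,\Wb^a\frac{\del G^\al}{\del\lambda^{a\al}},
\end{equation}
with $\kappa$ a numerical constant. Second, $(D^+)^2W_{Da}=\tau_{ab}(D^+)^2W^b+c_a$, so (\ref{eom}) gives $c_a=(\Db^+)^2Y_a$. Hence
\begin{equation}\label{rel2}
I[c_av^a]\simeq D^8\!\int\! du\,Y_av^a .
\end{equation}
The first relation extends the observation in \cite{aabe} that, for one vector multiplet, the holomorphic 4-derivative term is a D-term. The second is the analog of the $\mathcal N=1$ chiral ring relation produced by a field-dependent gauge coupling. Describing higher F-terms by such a quotient follows \cite{bw}.

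\section{Results}

Let $\cB$ be the algebra of polynomials in the anticommuting $\lambda^a_\al$ with coefficients in $\C[[W]]$. For $k\ge1$ let $\cB_k$ be its Lorentz singlets of degree $2k$ in $\lambda$. Let $\cK_k\subset\cB_k$ consist of the elements $d_\al G^\al+c_av^a$ with $G^\al,v^a\in\cB$. For $k=0$, let $\cB_0$ be the series in $W$ with no constant or linear term, and let $\cK_0=0$. Put
\begin{equation}
\cC_k=\cB_k/\cK_k .
\end{equation}
Finally, let $\cH_k$ be spanned by the monomials
\begin{equation}
q^{+A_1}\cdots q^{+A_p}\;u^-_{i_1}\cdots u^-_{i_{p+2k-2}},\qquad p\ge0,\quad p+2k\ge2 .
\end{equation}
Tensor products below allow infinite sums with increasing numbers of fields.

\begin{theorem}\label{main}
Let $n=k+3$ with $k\ge0$. For any prepotential and hyperk\"ahler metric, every $n$-derivative term is of the form
\begin{equation}\label{form}
X\simeq I[F]+\overline{I[F']}+D^8H,\qquad F,F'\in\cB_k\otimes\cH_k ,
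\end{equation}
where $H$ has weight $n-4$ and is absent for $n=3$. It is a D-term if and only if $F$ and $F'$ both lie in $\cK_k\otimes\cH_k$.
\end{theorem}

Thus the $n$-derivative terms modulo D-terms form the space $\cC_k\otimes\cH_k$ plus its conjugate. In particular the hyperk\"ahler curvature produces no relations.

To measure the size of $\cC_k$, divide it by the series that vanish to order $M$ in $W$, and call the result $\cC_k^{(M)}$. Let $\nu_M$ be the number of monomials in $W$ of degree less than $M$. Then
\begin{equation}
b_k=\lim_{M\to\infty}\dim\cC_k^{(M)}/\nu_M
\end{equation}
is the number of free functions of $r$ variables in $\cC_k$.

\begin{theorem}\label{count}
\emph{(a)} $\cC_k=0$ for $k\ge r$, so every term with more than $r+2$ derivatives is a D-term. For a quadratic prepotential and $1\le k\le r-1$,
\begin{equation}\label{bfree}
b_k=\frac1{k+1}\binom{r-1}{k}\binom rk>0 .
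\end{equation}

\emph{(b)} Let $\rho$ be the number of linearly independent matrices $(C_a)_{bc}=C_{abc}$, and suppose it is constant near the vacuum. If $r\ge3$, then
\begin{equation}
b_1=\binom r2-\rho .
\end{equation}
If $r=\rho=3$, or if $r=2$ and $\rho>0$, then $\cC_k=0$ for all $k\ge1$.

\emph{(c)} Suppose that $C_{abc}=\sum_{s=1}^r e^s_ae^s_be^s_c$ near the vacuum, with $e^s_a(W)$ an invertible matrix. This holds at a generic vacuum of pure $SU(N)$ gauge theory, with $r=N-1$. For $k\ge1$ we then have $\cC_k=0$ if $r<2k+2$, and otherwise
\begin{equation}\label{bsun}
b_k=\frac{r!}{(r-k)(r-k-1)\,(r-2k-2)!\;k!\,(k+1)!}.
\end{equation}
\end{theorem}

We now compare with the list in \cite{talk}, using the names given there. The case $k=0$ is the 3-derivative term $S^M_3$. The theorem shows that there are no others, and gives each a unique normal form. The case $k=1$ is $S^M_{4a}$. The terms with $k\ge2$ are of the type found in \cite{ahns}.

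On a Higgs branch $r=0$, so every higher-derivative term, including $S^H_4$, is a D-term. The same is true of $S^M_{4b}$. Indeed, if $\Db^+$ annihilates $\phi$, $\phi'$ and $G$, then
\begin{equation}
\Db^-\phi\cdot\Db^-\phi'\,G\;\propto\;(\Db^+)^2\big(D^{--}\phi\,D^{--}\phi'\,G\big).
\end{equation}
Any protection of these two terms by holomorphy must therefore come from the global structure of the moduli space.

On a Coulomb branch without hypermultiplets, $\cH_0=0$ and $\cH_k$ has isospin $k-1$. So the only $SU(2)_R$ invariant F-terms have $k=1$. They are
\begin{equation}
S^C_4=\int\! d^4x\,d^4\theta\;G_{ab}(W)\,\del^\mu W^a\del_\mu W^b\;\propto\;\int\! d^4x\;I[G_{ab}\lambda^{a\al}\lambda^b_\al]
\end{equation}
and its conjugate. By Theorem \ref{main}, $S^C_4$ is a D-term exactly when
\begin{equation}\label{Gtriv}
G_{ab}=\del_{(a}f_{b)}+C_{abc}v^c
\end{equation}
for some holomorphic $f_a$ and $v^c$. As a check, a change of duality frame shifts $\del_{(a}f_{b)}$ by a term of the form $C_{abc}v^c$, so (\ref{Gtriv}) is duality invariant. For $SU(3)$, $SU(4)$ and $SU(5)$ the free theory would give $b_1=1$, $3$ and $6$. The true values are $0$, $0$ and $2$, and in general $b_1=(N-1)(N-4)/2$ for $N\ge4$.

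\section{The Free Theory}

In this section $\cA$, $\simeq$ and $I$ refer to the free theory. In radial quantization $\cA$ has a positive inner product, and is an orthogonal sum of irreducible superconformal multiplets. Let $Q$, $\Qb$, $P$ be $D$, $\Db$, $\del$, suitably normalized, and let $S$, $\Sb$, $K$ be their adjoints. An operator of weight $n$ with $L$ fields has scaling dimension $\Delta=n+L$.

\begin{lemma}\label{currents}
Let $J^\mu$ be conserved, have weight at least $2$, and carry at most one spinor index besides $\mu$. Then $J^\mu=\del_\nu B^{\mu\nu}$ with $B^{\mu\nu}$ antisymmetric.
\end{lemma}

\begin{proof}
A unitary conformal multiplet is the free $\C[P]$-module on its primary, divided by the descendants of at most one null primary \cite{mack}. The null primary is the derivative of the identity, a free field equation, or the divergence of a current of spin $(j,\bar\jmath)$ with $\Delta=j+\bar\jmath+2$. The first two have weight at most $2$. A product of $L$ letters has $\Delta\ge L+j+\bar\jmath$, so the currents are bilinear. Their divergences have spin $(j-\frac12,\bar\jmath-\frac12)$ and weight $j+\bar\jmath+1$, which is at most $\frac52$ for a scalar or spinor.

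Lift $J^\mu$ to the free module. Then $P_\mu J^\mu$ is null and has weight at least $3$, so it is a proper descendant of the null primary. Changing the lift makes it zero. The claim follows from the exactness of the Koszul complex of $\C[P]$.
\end{proof}

Let $h$ and $\bar h$ be $\Delta$ plus and minus half the $U(1)_R$ charge. Thus $(h,\bar h)$ is $(2,0)$ for $W$, $(0,2)$ for $\Wb$ and $(1,1)$ for $q$. Each $Q$ raises $\bar h$ by one, and each $\Qb$ raises $h$ by one. Let $R$ be twice the third component of isospin, and let $R^+$ be the raising operator. We fix $u$ so that the labels $\pm$ mean $R=\pm1$, restoring it inside harmonic integrals. The commutators we need are
\begin{gather}
[K^{\al\ad},Q^i_\beta]=\delta^\al_\beta\Sb^{i\ad},\qquad
[\Sb^{i\ad},P_{\beta\bd}]=\delta^\ad_\bd Q^i_\beta,\qquad \{Q,\Sb\}=0,\nonumber\\
[K^{\al\ad},P_{\beta\bd}]=\delta^\al_\beta\delta^\ad_\bd\Delta+\delta^\ad_\bd\cM_\beta{}^\al+\delta^\al_\beta\bar\cM_\bd{}^\ad,\label{alg}\\
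\{S^\al_\pm,Q^\pm_\beta\}=\cM_\beta{}^\al+\tfrac12\delta^\al_\beta(h\mp R),\qquad
\{S^\al_-,Q^+_\beta\}=\delta^\al_\beta R^+ ,\nonumber
\end{gather}
and their counterparts with barred and unbarred generators exchanged. Here $[\cM_\beta{}^\al,Q_\gamma]=\delta^\al_\gamma Q_\beta-\frac12\delta^\al_\beta Q_\gamma$.

Put $E=h-R$ and $\Eb=\bar h-R$. Taking a trace in (\ref{alg}) shows that $E\ge0$, with equality exactly on operators annihilated by $Q^+$ and $S_+$. The same holds for $\Eb$, $\Qb^+$ and $\Sb_+$. The letters with $\Eb\le2$ are
\begin{equation}\label{letters}
\begin{array}{ll}
\Eb=0: & W,\ \lambda_\al,\ q^+;\\[2pt]
\Eb=1: & \Db^+_\ad\ell;\\[2pt]
\Eb=2: & \ell\in\{\Wb,\ D^{--}q^+,\ D^-_\al W,\ D^-_\al q^+,\ D^-_{(\al}\lambda_{\beta)}\},\ \text{and letters of dotted spin }1 .
\end{array}
\end{equation}
Each $\ell$ obeys $(\Db^+)^2\ell=0$.

We use two standard facts about unitary multiplets \cite{dp,do}. Let $\cO$ be a Lorentz scalar superconformal primary, and evaluate $E$, $\Eb$, $R$ on its highest isospin component.
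\begin{itemize}
\item[(A)] If $E>2$ and $\Eb>2$, the multiplet is long, and $Q^4\Qb^4\cO\not\simeq0$.
\item[(B)] If $E>2$, $\Eb=0$ and $R\ge2$, then $Q^4\Qb^{jk}\cO_{jk\cdots}\not\simeq0$.
\end{itemize}

The next lemma also follows from the tables in \cite{allm,cdi}. We give a direct proof that does not rely on their completeness.

\begin{lemma}\label{freeterms}
In the free theory every term with $n\ge3$ is of the form (\ref{form}).
\end{lemma}

\begin{proof}
We may take $X$ orthogonal to $P\cA$, so that $KX=0$. We may also take it to lie in one multiplet, with primary $\cO$, and to have definite $h$ and $\bar h$. Then $X$ is equivalent to a combination of operators $Q^m\Qb^\mb\cO$ with fixed $m,\mb\le4$. Its overlap with one of these is nonzero, so some product of $\mb$ $\Sb$'s does not annihilate it. Any product of $\mb+1$ does.

A scalar with at most two letters is equivalent to one in which all derivatives act on one letter. Lorentz invariance then allows no derivatives, so its weight is at most $2$. Hence $X$ has $L\ge3$ and $\Delta\ge6$.

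By (\ref{alg}), $K$ annihilates $(\Delta-2)Q^i_\al X-P_{\al\ad}\Sb^{i\ad}X$. This operator also lies in $P\cA$, so it vanishes:
\begin{equation}\label{QX}
(\Delta-2)\,Q^i_\al X=P_{\al\ad}\Sb^{i\ad}X .
\end{equation}
Let $T=Q^i_\al\Sb^{i_1\ad_1}\cdots\Sb^{i_\mb\ad_\mb}X$, regarded as a tensor in all its indices. Act on (\ref{QX}) with $\mb$ $\Sb$'s and move $P$ to the left. This gives
\begin{equation}
(\Delta-2)\,T=-\sum_{s=1}^{\mb}\sigma_sT ,
\end{equation}
where $\sigma_s$ exchanges $i$ and $i_s$. Each $\sigma_s$ preserves the norm, and $\Delta-2\ge4\ge\mb$. So $T\ne0$ would require $\mb=4$ and $\sigma_sT=-T$ for all $s$. But then $T$ would be antisymmetric in five doublet indices. Thus $T=0$.

Let $Z\ne0$ be a highest isospin vector in the isospin representation generated by the operators $\Sb^\mb X$. It is an undotted singlet annihilated by every $Q$ and $\Sb$. For any undotted singlet $U$ with $Q^\pm_\al U=0$, (\ref{alg}) gives
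\begin{equation}\label{norms}
\|S^\al_\pm U\|^2=e_\pm\|U\|^2,\qquad \|S^1_\pm S^2_\pm U\|^2=e_\pm(e_\pm+1)\|U\|^2,\qquad e_\pm=\tfrac12(h\mp R).
\end{equation}
If $e_-=0$ on $Z$, then $h=R=0$, and $Z$ is annihilated by every $S$ and so is the primary. Otherwise $Z'=S^1_-S^2_-Z$ is a nonzero undotted singlet with $R\ge2$. It is annihilated by $Q^+$, because $R^+$ commutes with $S_-$ and annihilates $Z$. By (\ref{norms}), either $e_+=0$ on $Z'$ and $Z'$ is the primary, or $S^1_+S^2_+Z'$ is nonzero and is the primary. So $\cO$ is an undotted singlet, and one of the following holds:
\begin{equation}
m=0,\ E=0,\ R=0;\qquad\quad m=2,\ E=0,\ R\ge2;\qquad\quad m=4 .
\end{equation}
The same argument applies to the dotted spin, $\mb$ and $\Eb$.

If $\mb=0$, then by (\ref{letters}) $\cO$ is a function of $W$ alone, so $n\le2$. The case $m=0$ is similar. If $m=\mb=2$, then $\cO$ is a function of $q^+$ alone, and $n=2$. If $m=\mb=4$, then $X$ is a D-term. If $(m,\mb)=(4,2)$, the highest component of $\cO$ is a polynomial in $W$, $\lambda$, $q^+$, with $R=2k+p$. Since $\Qb^+$ annihilates it, only the contraction $\Qb^{jk}\cO_{jk\cdots}$ survives in $\Qb^{jk}\cO$. Multiplying $\cO(u)$ by $R-2$ factors of $u^-$ and applying $I$ gives $Q^4$ of this contraction, so $X\simeq I[F]$. For $k=0$, polynomials at most linear in $W$ are annihilated by $(Q^+)^2$ and can be dropped. The case $(2,4)$ is the conjugate.
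\end{proof}

\begin{lemma}\label{freerel}
Suppose that $I[F]+\overline{I[F']}\simeq D^8H$ in the free theory, with $F,F'\in\cB_k\otimes\cH_k$. Then $F$ and $F'$ are of the form $d_\al G^\al$. Also, $H$ is a sum of $D$ and $\Db$ derivatives, of operators
\begin{equation}\label{short}
\int\! du\,\phi,\qquad\int\! du\,\ell\phi ,
\end{equation}
and of their conjugates. Here $\ell$ is as in (\ref{letters}), and $\phi$ is a polynomial in $W$, $\lambda$, $q^+$ and $u^-$, with indices contracted with those of $\ell$.
\end{lemma}

\begin{proof}
An operator with $\Eb=0$ is annihilated by $\Sb_+$. It is also annihilated by $S_-$, $\Sb_-$ and $R^+$, which lower $\Eb$. It is therefore the highest component of a primary, plus $Q^+$ acting on operators with $\Eb=0$. On these $Q^+_\al$ acts as $d_\al$. So $F=F_0+d_\al G^\al$ with $F_0$ built from primaries, and $I[d_\al G^\al]\simeq0$. The same holds for $F'$.

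Each $W$ contributes $2$ to $E$, each $\lambda$ contributes $1$, and $q^+$ contributes $0$. For $k=0$ there are at least two $W$'s. For $k=1$ a singlet with no $W$ is $d$-exact. So in all cases the primaries in $F_0$ have $E>2$.

Now write $H$ as a sum of descendants and scalar primaries. The descendants are $D$ and $\Db$ derivatives and do not contribute to $D^8H$. Consider a primary whose highest component has $\Eb\le2$. Let $\phi$ denote any polynomial in the letters with $\Eb=0$. By (\ref{letters}) and Lorentz invariance, that component is a sum of terms
\begin{equation}
\phi,\qquad\ell\phi,\qquad \Db^+_\ad\ell\;\Db^{+\ad}\ell'\,\phi=\Db^+_\ad\big(\ell\,\Db^{+\ad}\ell'\,\phi\big).
\end{equation}
The other isospin components are recovered by multiplying by $R$ factors of $u^-$ and integrating. So the primary is of the form (\ref{short}) up to a $\Db$ derivative. It does not contribute to $D^8H$, since $(\Db^+)^2$ annihilates $\phi$ and $\ell\phi$. Primaries with $E\le2$ are the conjugates.

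Hence $I[F_0]$, $\overline{I[F_0']}$ and $D^8H$ lie, modulo $P\cA$, in multiplets with $\Eb=0<E$, with $E=0<\Eb$, and with $E,\Eb>2$, respectively. Each must vanish separately. By (B), $F_0=F_0'=0$. By (A), $H$ contains no long primary.
\end{proof}

\section{The Interacting Theory}

We now prove Theorem \ref{main}. The first step is to control total derivatives. Suppose a scalar or spinor of weight at least $3$ equals $\del_\mu J^\mu$, and suppose $J^\mu$ starts with fewer fields than its divergence. The leading part of $J^\mu$ is then conserved in the free theory. By Lemma \ref{currents} we can remove it by subtracting some $\del_\nu B^{\mu\nu}$, which does not change the divergence. Repeating this gives two facts, both for divergences of weight at least $3$.
\begin{itemize}
\item[(i)] The leading part of a scalar or spinor total derivative is a total derivative in the free theory.
\item[(ii)] Lemma \ref{currents} also holds in the interacting theory.
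\end{itemize}

Let $X$ be an $n$-derivative term. By (i), its leading part is a term of the free theory. By Lemma \ref{freeterms}, that part has the form (\ref{form}) plus a total derivative. Subtract from $X$ the same expression evaluated in the interacting theory. What is left is an $n$-derivative term starting with more fields. Iteration gives $F$, $F'$ and $H$ as formal series, and proves (\ref{form}).

Call a triple $(F,F',H)$ a \emph{relation} if $I[F]+\overline{I[F']}\simeq D^8H$. The following are relations in the interacting theory:
\begin{align}
&\Big(d_\al G^\al,\ 0,\ \kappa\!\int\! du\,\Wb^a\,\del G^\al/\del\lambda^{a\al}\Big),\label{R1}\\
&\Big(c_av^a,\ 0,\ \int\! du\,Y_av^a\Big),\label{R2}\\
&\Big(0,\ 0,\ \int\! du\,\phi\Big),\qquad \Big(0,\ 0,\ \int\! du\,\ell\phi\Big)\ \text{ for }\ell\ne\Wb,\qquad \big(0,\ 0,\ DU+\Db U'\big).\label{R3}
\end{align}
The first two are (\ref{rel1}) and (\ref{rel2}), and they prove the ``if'' part of the theorem. For (\ref{R3}), note that every $\ell\ne\Wb$ in (\ref{letters}) is $D^-$ or $D^{--}$ acting on something annihilated by $\Db^+$. So $(\Db^+)^2\ell=0$ follows from the algebra of derivatives alone, whatever the two-derivative action.

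The letter $\Wb$ is the only one missing from (\ref{R3}), and it is supplied by (\ref{R2}). The leading part of $Y_a$ is $(\bar\tau-\tau)_{ab}\Wb^b$, with $\tau$ evaluated at the vacuum, while $c_a$ has at least two fields. So the leading part of the whole triple (\ref{R2}) is
\begin{equation}
\Big(0,\ 0,\ (\bar\tau-\tau)_{ab}\int\! du\,\Wb^bv^a\Big).
\end{equation}
Since ${\rm Im}\,\tau$ is invertible, this gives every $\int du\,\Wb\phi$ of weight $n-4$. Such a $\phi$ has $2k-2$ $\lambda$'s and zero harmonic charge, so the corresponding $c_av^a$ lies in $\cK_k\otimes\cH_k$.

Now take any relation, and let $L$ be the smallest number of fields in any of its entries. By (i), its $L$-field part is a relation of the free theory. By Lemma \ref{freerel}, we can remove the $L$-field parts of $F$ and $F'$ by subtracting (\ref{R1}) and its conjugate. By the same lemma, we can then remove the $L$-field part of $H$ by subtracting (\ref{R2}), (\ref{R3}) and their conjugates. The remainder is a relation starting with at least $L+1$ fields. Every relation is therefore a formal sum of (\ref{R1})--(\ref{R3}) and their conjugates, and so has $F,F'\in\cK_k\otimes\cH_k$. For $k=0$ there is no $H$ or $G^\al$, and the first step already shows that $F=F'=0$. \qed

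\section{Counting F-terms}

We turn to Theorem \ref{count}, and take $k\ge1$. The $d_\al$ anticommute. Also $d_\al c_a=0$, because $\del_dC_{abc}$ is totally symmetric. So $d_\al$ acts on $\cB/(c_a)$. Let $\cE_j$ be the Lorentz singlets of $\lambda$-degree $2k-j$ in ${\rm Sym}^j\C^2\otimes\cB/(c_a)$. Contraction with $d_\al$ gives a complex of first order differential operators
\begin{equation}\label{complex}
\cE_2\longrightarrow\cE_1\longrightarrow\cE_0 ,
\end{equation}
and $\cC_k$ is the cokernel of the second map. Its symbol at the vacuum, on a covector $\xi$, is obtained by replacing $\cB/(c_a)$ by $\cT$ and $d_\al$ by $\eta_\al$, where
\begin{equation}
\cT=\Lambda[\lambda]\big/\big(c_a|_{W=0}\big),\qquad \eta_\al=\xi_a\lambda^a_\al .
\end{equation}
Let $t_k(\xi)$ be the number of singlets of degree $2k$ in $\cT/(\eta_\al)$.

\begin{lemma}\label{symbol}
If $t_k(\xi)=0$ for some $\xi\ne0$, then $\cC_k=0$. If the $\cE_j$ are free $\C[[W]]$-modules, and the symbol of (\ref{complex}) is exact in the middle for some $\xi\ne0$, then $b_k=t_k(\xi)$.
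\end{lemma}

\begin{proof}
Choose a linear coordinate $z$ with $dz=\xi$. Suppose the symbol of a first order operator has an invertible $s\times s$ minor at $\xi$. Then the corresponding $s$ components of the image can be prescribed freely. To see this, set the other unknowns to zero, solve for the $z$-derivatives of the remaining $s$, and integrate order by order in $z$. If $t_k(\xi)=0$, the operator $(G,w)\mapsto d_\al G^\al+c_a\del_zw^a$ has surjective symbol, so it maps onto $\cB_k$. This proves the first claim.

For the second, let $s_1$ and $s_2$ be the ranks of the symbols on $\cE_1$ and $\cE_2$. By exactness $s_1+s_2={\rm rank}\,\cE_1$. Truncate $\cE_j$ at order $M+j$. By the previous paragraph, the two truncated maps have ranks at least $s_1\nu_M$ and $s_2\nu_{M+1}$. Their composition is zero, so the rank of the map to $\cE_0$ is at most $s_1\nu_{M+1}$. Since $\nu_{M+1}/\nu_M\to1$, we get $b_k={\rm rank}\,\cE_0-s_1=t_k(\xi)$.
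\end{proof}

By the Cauchy-Kovalevskaya theorem, the solution in the first part converges when the data do. So when $t_1(\xi)=0$, (\ref{Gtriv}) can be solved by holomorphic functions near the vacuum.

\medskip
\noindent\emph{Part (a).} The algebra $\cT/(\eta_\al)$ has at most $2(r-1)$ odd generators, so $t_k=0$ for $k\ge r$. (For $r=0$ all the $\cB_k$ vanish.) If $C=0$, then $\cT$ is free over $\Lambda[\eta]$, so the symbol is exact. Counting singlets in $\Lambda^{2k}(\C^{r-1}\otimes\C^2)$ gives $\binom{r-1}{k}^2-\binom{r-1}{k+1}\binom{r-1}{k-1}$, which is (\ref{bfree}).

\medskip
\noindent\emph{Part (b).} For $k=1$ we have $\cE_2=0$, and $\cE_1$ and $\cE_0$ are free of ranks $r$ and $\binom{r+1}2-\rho$. Identify singlets of degree two with quadratic forms in variables $x^a$. Let $V$ be the span of the derivatives of the cubic $C(x)=C_{abc}x^ax^bx^c$ at the vacuum. The symbol sends a linear form $f$ to $\xi f$ modulo $V$. It is injective if $\xi$ divides no nonzero member of $V$, and then $b_1=\binom r2-\rho$.

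Suppose that $r\ge3$ and that there is no such $\xi$. A quadric has at most two linear factors, so the reducible members of $\mathbb PV$ form a variety of dimension at least $r-1$. Hence $\rho=r$, and all members are reducible. By Bertini's theorem the singular locus of a general member lies in the base locus of $V$. It is a linear space of codimension at most two. So either the members have a common linear factor $f$, or this linear space is a component of the base locus and is the same for all general members. In the first case Euler's identity gives $C=f^2f'$, so $\rho\le2$. In the second case all members depend on the same two linear forms, and a general $\xi$ divides none of them. Both are contradictions.

For $r=\rho=3$ this gives $t_1(\xi)=0$. For $r=2$ and $\rho>0$, choose $\xi$ not dividing some nonzero member of $V$, and again $t_1(\xi)=0$. All singlets are polynomials in those of degree two, so in both cases $t_k(\xi)=0$ for every $k\ge1$.

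\medskip
\noindent\emph{Part (c).} In terms of $\lambda^s_\al=e^s_a\lambda^a_\al$, the ideal $(c_a)$ is generated by the $r$ products $\lambda^s_1\lambda^s_2$. So the $\cE_j$ are free, and
\begin{equation}
\cT=\bigotimes_{s=1}^r{\rm span}(1,\lambda^s_1,\lambda^s_2)=(\C^{1|2})^{\otimes r}.
\end{equation}
Choose $\xi$ so that $\eta_\al=\sum_s\lambda^s_\al$. The $\eta_\al$ then act as the odd lowering operators of $\mathfrak{gl}(1|2)$.

We use Schur-Weyl duality for superalgebras \cite{br}. The tensor power is the sum of irreducible modules $V_\mu$, over partitions $\mu$ of $r$ with $\mu_2\le2$. The multiplicity of $V_\mu$ is the dimension of the representation $\mu$ of the symmetric group. The quotient of $V_\mu$ by the image of the $\eta_\al$ has degree $r-\mu_1$, and is the $\mathfrak{gl}(2)$ representation whose diagram is the transpose of $(\mu_2,\mu_3,\dots)$. If $\mu_1\ge2$, then $V_\mu$ is free over $\Lambda[\eta]$.

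This quotient is a singlet of degree $2k$ exactly when $\mu=(r-2k,2^k)$, which requires $r\ge2k+2$. For smaller $r$ we have $t_k=0$. For $r\ge2k+2$, the only summand that is not free is $V_{(1^r)}$. It lies in degrees $r-1$ and $r$, and so does not enter (\ref{complex}). The symbol is therefore exact, and $b_k$ is the dimension of the representation $(r-2k,2^k)$. The hook length formula gives (\ref{bsun}).

It remains to check the hypothesis for pure $SU(N)$. The Seiberg-Witten curve is $y^2=\Pi(x)^2-1$ with $\Pi$ of degree $N$. Its normalized holomorphic differentials are $p_a(x)\,dx/y$, where the $p_a$ are a basis of the polynomials of degree at most $N-2$. Up to a constant, $C_{abc}$ is the sum of the residues of
\begin{equation}
\frac{p_ap_bp_c\;dx}{\Pi'\,(\Pi^2-1)}
\end{equation}
at the zeros of $\Pi^2-1$ \cite{mmm}. There is no pole at infinity, and at a generic vacuum $\Pi'$ has $N-1$ distinct zeros $x_s$. Therefore
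\begin{equation}
C_{abc}\;\propto\;\sum_{s=1}^{N-1}\frac{p_a(x_s)\,p_b(x_s)\,p_c(x_s)}{\Pi''(x_s)\,\big(\Pi(x_s)^2-1\big)} .
\end{equation}
The matrix $p_a(x_s)$ is invertible by the Vandermonde determinant, so $C$ has the required form. \qed

\section{Superspace Chern-Simons-like terms}\label{sec:cs}

These are gauge invariant terms whose superspace form needs the potential superfields $V^{\pm\pm}$. Going to Wess-Zumino gauge and eliminating auxiliary fields turns an action containing them into a component action of the kind covered by the following theorem.

\begin{theorem}
Let $S_2+S_3+\cdots$ be a local, Poincar\'e and gauge invariant action for the propagating fields. Suppose it is invariant under the supersymmetry transformations of $S_2$, corrected by gauge invariant, Lorentz covariant terms of higher weight. After a formal local field redefinition, it coincides with the action obtained by eliminating the auxiliary fields from a harmonic superspace action whose higher-derivative terms all have the form (\ref{form}).
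\end{theorem}

\begin{proof}
We use two results on abelian gauge fields with neutral matter \cite{bbh}. First, a Poincar\'e invariant Lagrangian that is gauge invariant up to a total derivative is equivalent to a strictly invariant one plus Chern-Simons forms. The latter do not exist in four dimensions. Second, a gauge invariant total derivative is the divergence of a gauge invariant current plus a polynomial in the field strength two-forms. The latter has weight at most $2$. So at weight $3$ and above, all Lagrangians and currents can be taken gauge invariant.

Every expression (\ref{form}) extends off shell without potentials. This is clear for $I[F]$. In $H$ we use $W$, $\Wb$, the superfields $\int du\,u^{-i}q^{+A}$, and their covariant derivatives, which together generate $\cA$. Adding an $n$-derivative superspace term first changes the component action at weight $n$, and does so by its value on the two-derivative solution for the auxiliary fields \cite{aabe}.

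Suppose inductively that the given action agrees below weight $n$ with an action $S'$ of the stated type. Let $X$ be the difference of the two Lagrangians at weight $n$. Let $\delta$ and $\delta'$ be their supersymmetry variations, both of which begin with the two-derivative variation $\delta_0$. Through weight $n+\frac12$, invariance of both actions gives
\begin{equation}
\delta_0X+(\delta-\delta')\Phi\cdot\frac{\delta S'}{\delta\Phi}=\del_\mu J^\mu ,
\end{equation}
where $\Phi$ runs over the fields, and $J^\mu$ is gauge invariant with weight at least $\frac52$. Impose the equations of motion of $S'$, solving them order by order in the weight for the same derivatives as in section \ref{sec:ea}. The second term drops out.

If $J^\mu$ has a part of weight less than $n-\frac12$, the lowest such part is conserved in $\cA$. By fact (ii) of section 7, it can be removed by subtracting some $\del_\nu B^{\mu\nu}$. After finitely many steps we obtain $\delta_0X\simeq0$. So $X$ is an $n$-derivative term, and by Theorem \ref{main} it has the form (\ref{form}), which we may take real. Add this term to $S'$. The remaining difference at weight $n$ vanishes on the two-derivative equations of motion, and is removed by a field redefinition.
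\end{proof}

The theorem does not exclude superspace Chern-Simons-like terms as off-shell expressions. It shows that locally on the moduli space they give no new effective actions. This is consistent with the term found in \cite{cs}, which needs a potential only globally.

\section{Conclusions}

Near any nonsingular vacuum, the higher-derivative terms of an $\mathcal N=2$ effective action are the D-terms and the integrals $I[F]$ with their conjugates. Modulo D-terms, the only relations among the normal forms $F$ are (\ref{rel1}) and (\ref{rel2}). The second of these is invisible in the free theory. For pure $SU(N)$ at a generic vacuum, it leaves no higher-derivative F-terms until $N=5$.

Our classification is one of formal series about a vacuum. We have not proved that $F$ and $H$ converge whenever the original term does. Nor have we classified terms that are D-terms on each patch of the moduli space but not globally. It would be interesting to find these, and to compute the class of $S^C_4$ generated by $SU(5)$ gauge theory.

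\end{document}
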